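\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zq}{\mathbb Z/q\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariants of the non-abelian group of order $pq$]
{Invariants of the non-abelian group of order $pq$ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant rings of the non-abelian group of order $pq$ over a field of characteristic zero, where $p$ and $q$ are primes. We show that for every representation the invariants of degree at most $p+q-1$ form a generating set. This bound is known to be attained, so the Noether number of the group is $p+q-1$. This proves a conjecture of Pawale for all $p$ and $q$.
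\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a finite dimensional vector space $V$ over a field $F$ of characteristic zero, and let $F[V]^G$ be the ring of invariant polynomials. A basic problem is to bound the degrees of the generators of this ring. The Noether number $\beta(G)$ is the least $d$ such that $F[V]^G$ is generated in degree at most $d$ for every $V$. Noether \cite{Noether} proved $\beta(G)\le |G|$, and Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty} extended this to all characteristics prime to $|G|$. Schmid \cite{Schmid} showed that equality holds only for cyclic groups. Sharper bounds for the other groups were obtained in \cite{DH, Sezer, CD1, HMP}. The exact value of $\beta(G)$ is known for few families of non-abelian groups.

The non-abelian group $C_p\rtimes C_q$, with $p$ and $q$ primes and $q\mid p-1$, is one of the basic cases to which these sharper bounds are reduced. Pawale \cite{Pawale} conjectured that its Noether number is $p+q-1$, see also \cite{Wehlau} and \cite[Example 5.2]{CDG}. Cziszter and Domokos \cite{CD2} proved that $\beta(G)\ge\beta(H)+\beta(G/H)-1$ whenever $H$ is normal and $G/H$ is abelian, which gives $\beta(C_p\rtimes C_q)\ge p+q-1$. Equality was proved for $q=2$ by Schmid \cite{Schmid} and for $q=3$ by Cziszter \cite{Cz}. For larger $q$, upper bounds exceeding the conjectured value are given in \cite{Pawale, DH, CD1}.

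In this paper we prove the conjecture for all $p$ and $q$ (Theorem \ref{main}). In section \ref{sec:red} we take a linear form that detects an indecomposable invariant of degree at least $p+q$, reduce it modulo $p$ and keep its leading part. The result is a linear form on a space of polynomials that satisfies explicit relations. In section \ref{sec:rem} we show how to remove variables from such a form so that the relations become stronger. A contradiction follows if on average each variable contributes one new relation. The obstacle comes from the vectors fixed by $C_q$, which force us to remove variables two at a time. Sections \ref{sec:large} and \ref{sec:main} control the resulting losses.

Two ingredients have well-known precedents. Alternating sums over subsets of the factors are used in the proofs of Noether's bound in \cite{Fleischmann, Fogarty}. We apply them to the function $1-x^{p-1}$, as in the Chevalley--Warning theorem. Our use of leading terms is similar to the study of transfers for $C_p$ in characteristic $p$ in \cite{FSSW}.

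\section{Notation and Conventions}

Until Theorem \ref{main}, $q\ge5$ and $p=kq+1$ are primes, so $k$ is even. Integers are read modulo $q$ when they are compared with subsets of $\Zq$. For $E\subseteq\Zq$ we call $g(c)=|E\setminus(E-c)|$ the \emph{growth} of $c$.

\begin{lemma}\label{growth}
Let $\emptyset\ne E\ne\Zq$ and $c\ne0$. Then $g(c)\ge1$, with equality if and only if $E$ is an arithmetic progression with difference $c$. In that case $g(xc)=\min\{|x|,|E|,q-|E|\}$ for $|x|<q/2$.
\end{lemma}

\begin{proof}
After scaling, $c=1$. Then $g(1)$ is the number of maximal cyclic intervals in $E$, and the last formula counts the points that leave an interval when it is shifted by $x$.
\end{proof}

For a finite set $I$ let $A_I$ be the space of polynomials over $\Fp$ in the variables $a_i$, $i\in I$, of degree at most $q-1$ in each variable. A \emph{form} is a homogeneous polynomial. Let $t$ be a further variable with $t^p=0$, and let $[t^j]$ denote the coefficient of $t^j$. We write $h^t$ for the result of replacing every $a_i$ in $h$ by $a_i+t$. Put
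\[
D=\sum_i\partial/\partial a_i,\qquad \delta_i=(a_i+t)^q-a_i^q ,
\]
so that $h^t=\sum_{j<p}t^jD^jh/j!$. For $\omega\in\Zq$ let $\cP_\omega(I)\subseteq A_I[t]$ be the span of the products
\begin{equation}\label{prod}
\prod_{i\in S}(a_i+t)^{j_i}\prod_{i\in R}\delta_i\prod_{i\in I\setminus(S\cup R)}a_i^{j_i},\qquad \sum_{i\in S}j_i\equiv\omega \pmod q,
\end{equation}
where $S,R\subseteq I$ are disjoint and $0\le j_i<q$. Then $A_I\subseteq\cP_0(I)$, and $\cP_\omega(I)\cP_{\omega'}(I')\subseteq\cP_{\omega+\omega'}(I\cup I')$ for disjoint $I$ and $I'$.

A \emph{family} of degree $C$ on $n=|I|$ variables is a non-zero space $\cF$ of linear maps $f:A_I\to\Fp$ that is stable under permutations of the variables, such that each $f$ vanishes outside degree $C$ and satisfies $f\circ D=0$. Thus $f(h^t)=f(h)$. The \emph{excess} of $\cF$ is $n(q-1)-C$. We call $\cF$ \emph{symmetric} if each $f\in\cF$ is fixed by all permutations.

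Let $Z\subseteq I$. We call $h\in A_Z$ \emph{null}, and write $h\sim0$, if $f(hA_{I\setminus Z})=0$ for all $f\in\cF$. For polynomials in $t$ this is meant coefficientwise. The set $Z$ is part of the data, and we write $1_i$ for $a_i^0$ to indicate that $i\in Z$. If $h$ is null, then so are $Dh$ and all products of $h$ with polynomials in other variables.

A \emph{pivot} is a form $\ell\in A_Z$ with $\ell\not\sim0$ and $D\ell\sim0$. Then $\ell^t\sim\ell$, and the maps $h\mapsto f(\ell h)$ make up a family $\ell\cF$ on $I\setminus Z$. Null polynomials in the remaining variables stay null for $\ell\cF$. We use two kinds of pivots repeatedly.
\begin{itemize}
\item A \emph{single} is $a_i^c$, where $c$ is least with $a_i^c\not\sim0$. We call $\cF$ \emph{pointed} if $c=0$.
\item A \emph{difference} is a form in two variables $a_i,a_j$ that is divisible by $a_i-a_j$. A \emph{pair} is a difference of degree less than $q$ that is a pivot. A pair $\ell$ is a \emph{torsion pair} if $\ell\cF$ is not pointed.
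\end{itemize}
If $h$ is a non-null difference of degree less than $q$, then the last non-null $D^jh$ is a pair.

A \emph{system} is a triple $(\cF,\Gamma,m)$, where $\cF$ is a family of degree $C$, $\Gamma\subseteq\Zq$ and $m\ge1$, such that for all $f\in\cF$:
\begin{enumerate}
\item[(S1)] $0,1,\dots,m-1\in\Gamma$ and $\Gamma=C-\Gamma$;
\item[(S2)] $[t^{p-1}]f(P)=0$ for $P\in\cP_\omega(I)$ and $\omega\in\Gamma$;
\item[(S3)] $[t^{p-1}]f(t^lP)=0$ for $P\in\cP_0(I)$ and $0\le l<m$.
\end{enumerate}
We always write $E$ for the complement of $\Gamma$ and put
\[
\theta=n+m-p-|E| .
\]
Note that (S3) is impossible for $m\ge p$. We will spend variables to empty $E$ and to raise $m$ to $p$, and $\theta$ is the number of variables to spare.

\section{Reduction modulo $p$}\label{sec:red}

In this section we pass from invariants to systems. Let $B\le\Fp^*$ have order $q$ and let $G=\Fp\rtimes B$.

\begin{proposition}\label{reduction}
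If $\beta(G)\ge p+q$, then there is a system with $m=1$ and one of the following properties.
\begin{enumerate}[\rm(i)]
\item $\theta\ge0$ and $E=\emptyset$.
\item $\theta\ge1$ and $\cF$ is symmetric.
\item $\theta\ge1$, and there is $0<j<q$ with $-j\in\Gamma$ and $a_1^i\sim a_2^i$ for all $i<j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Noether number is the same for all fields of characteristic zero, so we take $F=\overline{\mathbb Q}_p$. Let $\zeta\in F$ have order $p$, and let $\tilde x\in\mathbb Z_p$ be the Teichm\"uller lift of $x\in\Fp^*$. The irreducible $G$-modules are the characters $b\mapsto\tilde b^{\kappa}$ of $B$ and the spaces of functions on the cosets of $B$ in $\Fp^*$. On the latter, $s\in\Fp$ acts as multiplication by $\zeta^{sx}$ and $b\in B$ acts by the substitution $x\mapsto bx$.

Suppose there is an indecomposable invariant of degree $N\ge p+q$. The space $F[V]_N$ is a sum of images of tensor products of $N$ irreducible modules. So for one such product $M$ the space $M^G$ is not spanned by the spaces $M_W^G\otimes M_{W^c}^G$. Here $W$ runs over the non-empty proper sets of factors and $M_W$ is their tensor product. Using the Reynolds operator we obtain an invariant linear map $\phi\ne0$ on $M$ that vanishes on every $M_W^G\otimes M_{W^c}$.

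Let $n$ of the factors belong to cosets $O_i$, $i\in I$, and let the others be characters with exponents $\kappa_1,\dots,\kappa_{N-n}$. No non-empty proper set of factors consists of characters with trivial product. Hence all $\kappa_l$ are non-zero and $N-n<q$. Let $\Gamma_0$ be the set of all subsums of the $\kappa_l$ and put $d=q-|\Gamma_0|$. By Lemma \ref{growth} we have $|\Gamma_0|\ge N-n+1$, so
\[
n\ge p+1+d .
\]
Write $x_S=\sum_{i\in S}x_i$ and $\gamma_S=\sum_{i\in S}\gamma_i$, and view $\phi$ as a linear map on the functions on $\prod O_i$. It is supported on $\{x_I=0\}$, and it kills $\tilde x^\gamma$ unless $\gamma_I+\sum\kappa_l\equiv0 \pmod q$. If $\emptyset\ne S\ne I$ and $-\gamma_S\in\Gamma_0$, it also kills the product of $\tilde x^\gamma$ with the indicator function of $\{x_S=0\}$. These are linear equations over $\mathbb Z_p$, so they have a solution that is non-zero modulo $p$. From now on $\phi$ denotes its reduction. Then $\phi(x_Ix^\gamma)=0$ for all $\gamma$, and
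\begin{equation}\label{modp}
\phi\bigl((1-x_S^{p-1})x^\gamma\bigr)=0\quad\text{if }\emptyset\ne S\ne I\text{ and }-\gamma_S\in\Gamma_0 .
\end{equation}

Let $\mu$ be the least degree of a monomial with all exponents positive on which $\phi$ is non-zero. As $x_i^q$ is constant on $O_i$, the map $\phi$ kills every monomial of degree $\mu$ with positive exponents in which some exponent exceeds $q$. Identify $a_i^j$ with $j!\,x_i^{q-j}$. Let $f$ agree with $\phi$ on the forms of degree $C=nq-\mu$ and vanish in the other degrees. Modulo exponents exceeding $q$, the operator $D$ is multiplication by $x_I$, the substitution $a_i\mapsto a_i+t$ is multiplication by $e^{tx_i}$, and $\delta_i$ is $q!(e^{tx_i}-1)$. So $f\circ D=0$. Also $C\equiv\sum\kappa_l \pmod q$, hence $\Gamma_0=C-\Gamma_0$. We have
\[
[t^{p-1}]\,e^{tx_S}\prod_{i\in R}(e^{tx_i}-1)=\frac1{(p-1)!}\sum_{U\subseteq R}(-1)^{|R\setminus U|}x_{S\cup U}^{p-1}.
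\]
Take the alternating sum of \eqref{modp} over the sets $S\cup U$, where $x^\gamma$ has degree $\mu-p+1$ and $\gamma_i=0$ exactly for $i\in R$. The terms $\phi(x^\gamma)$ cancel if $R\ne\emptyset$, and they vanish by the choice of $\mu$ if $R=\emptyset$. It follows that
\begin{equation}\label{proper}
[t^{p-1}]f(P)=0\ \text{ for each product \eqref{prod} with }\omega\in\Gamma_0,\ S\ne\emptyset,\ S\cup R\ne I.
\end{equation}
The permutations of $f$ span a family $\cF$ that satisfies \eqref{proper}. It remains to remove the restrictions on $S$ and $R$.

Suppose $\cF$ is not pointed. Remove $d+2$ successive singles $a_i^{c_i}$, where all $c_i\ne0$, and let $\ell$ be their product. Replacing any of the factors by $(a_i+t)^{c_i}$ changes $\ell$ by a null polynomial. By Lemma \ref{growth}, every residue is obtained from an element of $\Gamma_0$ by subtracting $c_1$ and some of $c_2,\dots,c_{d+1}$. We put these variables into $S$ and leave the others, including the last, outside. Then \eqref{proper} shows that $(\ell\cF,\Zq,1)$ is a system, and it satisfies (i).

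Suppose $\ell=a_1^j-a_2^j\not\sim0$ for some $j$, and take $j$ least. Then $\ell$ is a pivot. In each of its two terms we can put either variable into $S$ and leave the other outside. So $(\ell\cF,\Gamma_0\cup(\Gamma_0-j),1)$ is a system. It satisfies (i) if $d=0$ and (iii) otherwise.

In the remaining case $\cF$ is pointed, and any exponent can be exchanged with an exponent $0$. Hence $1_1\cF$ is symmetric. Given a product \eqref{prod} in the other variables, we put the first variable into $S$ if some other variable lies outside $S\cup R$, and otherwise leave it outside. This brings us to \eqref{proper} except for $\prod_{i\ne1}\delta_i$, which is zero because $n-1\ge p$. So $(1_1\cF,\Gamma_0,1)$ is a system satisfying (ii).
\end{proof}

\section{Removing variables}\label{sec:rem}

In this section $(\cF,\Gamma,m)$ is an arbitrary system. Note that $D$ maps the space of all forms of degree $j+1$ onto that of degree $j$ when $j<p-1$.

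\begin{lemma}\label{step}
Let $\ell$ be a pivot of degree $c<q$. Put $m'=m+1$ if $m+c\in\Gamma$ and $m'=m$ otherwise. Then $(\ell\cF,\Gamma\cup(\Gamma-c),m')$ is a system.
\end{lemma}

\begin{proof}
Condition (S1) is clear. We have $\ell\in\cP_0$ and $\ell\sim\ell^t\in\cP_c$. This gives (S2), and (S3) for $l<m$.

Let $m+c\in\Gamma$ and $i=\min\{m,q-c\}$. Choose a form $h$ of degree $c+i$ in the variables of $\ell$ with $D^ih=i!\,\ell$, and put $H=h^t-h$. If $c+i=q$, then $H\in\cP_0$. Otherwise $i=m$ and $H\in\cP_{m+c}+\cP_0$. In both cases $[t^{p-1}]f(t^{m-i}HP)=0$ for $P\in\cP_0$ in the remaining variables. Now $t^{m-i}H\sim t^m\ell+\sum_{0<j<i}t^{m-i+j}D^jh/j!$, and the sum contributes zero by (S3).
\end{proof}

We call this the \emph{step} by $\ell$, and we call it a \emph{success} if $m'=m+1$. Its \emph{gain} is $g(c)+m'-m$. A step that removes $r$ variables changes $\theta$ by the gain minus $r$. If $m\in E$, then $m$ leaves $E$ exactly when the step is a success.

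\begin{lemma}\label{top}
A system of excess $0$ has $n+m\le p-1$. A symmetric system does not have excess $1$.
\end{lemma}

\begin{proof}
Let $h=\prod a_i^{q-1}$. If the excess is $0$, then $f(h)\ne0$ for some $f$. If $n\ge p-m$, replace $p-m$ factors of $h$ by the corresponding $\delta_i$. The value of $f$ on this product is $(qt)^{p-m}f(h)$, contrary to (S3).

If the system is symmetric of excess $1$, then $f(Dh)=0$ forces $p\mid n$. The step by a single then gives a system of excess $0$ on at least $p-1$ variables, which is impossible.
\end{proof}

The next lemma uses $f\circ D=0$ to save one more variable.

\begin{lemma}\label{tail}
Let $\ell$ be a pivot of degree at most $q-3$ such that $\ell\cF$ has excess $0$ and $n'$ variables. Then we cannot have $p-m-2\le n'\le p-4$.
\end{lemma}

\begin{proof}
Assume these inequalities. Let $Q$ be the product of the $\delta_i$ over the $n'$ remaining variables. Choose forms $h_0=\ell,h_1,h_2,h_3$ in the variables $Z$ of $\ell$ with $Dh_i=ih_{i-1}$. By homogeneity $f(h_iQ)=\lambda_it^{n'+i}$ for $i\le2$, and we can choose $f$ with $\lambda_0\ne0$.

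Call $H\in A_Z[t]$ good if $t^{n'+2}$ and $t^{n'+3}$ do not occur in $f(HQ)$. The elements of $\cP_0(Z)$ are good by (S3). Replacing each $a_i$ by $a_i-t$ turns $Q(t)$ into $\pm Q(-t)$. So for $h\in A_Z$ we have $f(h^tQ(t))=\pm f(hQ(-t))$, and $h^t$ is good. Write $h_3=h'+\sum\epsilon_ia_i^q$ with $h'\in A_Z$. Then $h_3^t-h_3=\sum\epsilon_i\delta_i+(h')^t-h'$ is good. From $h_2$, $h_2^t$ and $h_3^t-h_3$ we get
\[
\lambda_2=0,\qquad \lambda_0+2\lambda_1+\lambda_2=0,\qquad \lambda_0+3\lambda_1+3\lambda_2=0 .
\]
Hence $\lambda_0=0$, a contradiction.
\end{proof}

A system is \emph{exceptional} if it has excess $0$ and $n+m=p-1$. Then $\theta<0$, and $m\in\Gamma$ by (S1) because $C\equiv m\pmod q$. A system is \emph{special} if it is symmetric and not exceptional, and either $m\ge2$ or $1\in E$. We put $\theta^*=\theta+1$ for special systems and $\theta^*=\theta$ for all others.

\begin{lemma}\label{special}
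A step from a special system leads to a special system in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the new value of $\theta$ is non-negative;
\item the pivot has degree at most $q-3$;
\item the pivot is a single;
\item the pivot is a pair, $\cF$ is pointed and $m\in E$.
\end{enumerate}
In particular, from any system such a step changes $\theta^*$ by at least the gain minus the number of variables removed.
\end{lemma}

\begin{proof}
We only need to show that the new system is not exceptional, which is clear in case (a). Assume it is exceptional and let $c$ be the degree of the pivot. Then $C\equiv c+m'$, so $c+m'\in\Gamma$ and the step must be a success. If $m=1$, then $1\equiv C-(c+1)$ lies in $\Gamma$, which is excluded. So $m\ge2$ and $p-m-2$ variables remain. By Lemma \ref{tail} we have $c\ge q-2$.

In case (c) the old system has $p-m-1$ variables and excess $q-1-c\le1$. This is impossible for a special system by Lemma \ref{top}. In case (d) the same holds for the system obtained by the step $1_i$, which is special because it still has $m\in E$.
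\end{proof}

All steps for which we keep track of $\theta^*$ below are of these kinds.

\begin{lemma}\label{end}
No system has one of the following properties.
\begin{enumerate}[\rm(a)]
\item $\theta^*\ge0$, and either $E=\emptyset$ or $\cF$ is not pointed.
\item $\theta^*\ge-1$, $m\in E$ and $\cF$ is not pointed.
\item $\theta^*\ge0$, $m\in E$ and there is a torsion pair.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), remove singles until no variable is left. Each step has gain at least $1$, so we end with $n=0$ and $\theta^*\ge0$. Since $m\le p-1$, the last system is both special and exceptional, which is absurd.

In case (b) we have $n\ge|E|$, so after some singles $m$ leaves $E$. That step has gain at least $2$ and brings us to (a). In case (c) we may assume that $\cF$ is pointed. The step by the torsion pair leads to (a) if it is a success and to (b) otherwise.
\end{proof}

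From here until Theorem \ref{main} we assume $k\ge4$.

\begin{lemma}\label{curve}
Let $\ell$ be a pivot and $\ell'$ a form in the same variables with $D\ell'\sim\ell$. Assume that $\ell a_j^{i+1}\sim\ell'a_j^i$ for every further variable $a_j$ and $0\le i\le q-2$. Let $\ell\cF$ have degree $C'$, excess $e$ and $n'=p-r\ge k$ variables. Then each member of $\ell\cF$ is constant on the monomials of degree $C'$. Moreover $e\le r-2$ and $r\ge5$.
\end{lemma}

\begin{proof}
The hypothesis allows us to move one unit of exponent from any variable to any other, which gives the first claim. For a monomial $h$ of degree $C'$ it also gives $0=f(D(\ell'h))=(1+C')f(\ell h)$. Hence $p$ divides $r(q-1)+e-1$.

Assume $e\ge r-1$ and put $s=\max\{k,p-1-e\}$, so $s\le n'$ and $s<p$. Modulo $p$, the coefficient $\binom{qi}{p-1}$ is $1$ for $i=k$ and $0$ for all other $0\le i<p$. Therefore
\[
[t^{p-1}]\bigl((1+t)^q-1\bigr)^s=\pm\tbinom sk\ne0 .
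\]
So $[t^{p-1}]\delta_1\cdots\delta_s$ is a form of degree $q(s-k)$ whose coefficients have non-zero sum. By the choice of $s$ we have $0\le C'-q(s-k)\le(n'-s)(q-1)$. Multiplying by a monomial of degree $C'-q(s-k)$ in the other $n'-s$ variables contradicts (S2).

Thus $e\le r-2$ and $0<r(q-1)+e-1<rq$. It follows that $r>k\ge4$.
\end{proof}

\begin{lemma}\label{nopair}
Let $m\in E$. Assume either $\theta^*\ge0$, or $\theta^*\ge-1$ and $m<q/2$. Then there is a pair.
\end{lemma}

\begin{proof}
By Lemma \ref{end}, $\cF$ is pointed. If there is no pair, Lemma \ref{curve} applies to $\ell=1_0$ and $\ell'=a_0$, with $r=m+1-|E|-\theta$.

Suppose $r\le m+1$. Then $e\le q-2$, and $e\ne1$ by Lemma \ref{top}. Lemma \ref{tail} is contradicted by the pivot $1_0$ if $e=0$, and by $1_0a_1^{q-1-e}$ if $e\ge2$.

Otherwise $\theta=-2$, $E=\{m\}$, $r=m+2$ and $3\le m<q/2$. Now (S1) gives $C\equiv2m$, while $C=(p-m-2)(q-1)-e\equiv m+1-e \pmod q$. So $q$ divides $e+m-1$, which is impossible for $0\le e\le m$.
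\end{proof}

A system is \emph{critical} if $\cF$ is pointed, $m\in E$, pairs exist, no pair is a torsion pair, and every pair has gain $1$.

\begin{lemma}\label{critical}
Let $\theta^*\ge0$ and $|\Gamma|\ge2$. If the system is not critical, then some step by $1_i$ or by a pair does not decrease $\theta^*$. If it is critical and $c$ is the least degree of a pair, then $E$ is a progression with difference $c$, every pair has degree $c$ or $q-c$, and we have $m+c\in E$ and $m+c<q$.
\end{lemma}

\begin{proof}
By Lemma \ref{end}, $\cF$ is pointed and $E\ne\emptyset$. If $m\in\Gamma$, then $1_i$ is a success. Otherwise Lemmas \ref{end} and \ref{nopair} show that a non-critical system has a pair of gain at least $2$. In a critical system each pair has growth $1$ and is not a success. So $|E|\ge2$, and the claims follow from Lemma \ref{growth} and (S1).
\end{proof}

\section{Pairs of large degree}\label{sec:large}

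We first describe the relations that hold when there are few pairs. In the next two lemmas, $\cF$ is a family without torsion pairs in which the least degree of a pair is $c\ge3$. We put $u_j=(a_j-a_0)a_j^{c-1}$.

\begin{lemma}\label{normal}
Let $c\le c'<q$ and assume that no pair has degree in $(c,c']$. Then a difference $h$ in $a_0,a_1$ of degree at most $c'$ is null if $\partial^ch/\partial a_0^c$ and $\partial^ch/\partial a_1^c$ vanish at $(1,1)$. In particular, two monomials in $a_0,a_1$ of the same degree at most $c'$ are equivalent if all their exponents are less than $c$. Moreover $u_1$ is a pair and $D(u_1u_2)\sim0$.
\end{lemma}

\begin{proof}
Differences of degree less than $c$ are null. In degree $c$, the form $h$ is a combination of forms $a_1^{i+1}a_0^j-a_1^ia_0^{j+1}$ with $i,j\ge1$. After multiplication by $1_2$ both terms are equivalent to $a_1^ia_0^ja_2$. So $h1_2\sim0$, and $h\sim0$ since there is no torsion pair. In higher degree $Dh$ satisfies the hypothesis by Euler's formula. By induction $Dh\sim0$, so $h\sim0$ because $h$ is not a pair.

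Every difference of degree $c$ is now equivalent to a combination of $u_1$ and its transpose, so $u_1$ is a pair. The last claim follows from $Du_1\sim0$ and $a_0Du_1\sim0$.
\end{proof}

For $c'\ge c+1$ and $c'\ge c+2$ respectively, the lemma gives
\begin{align}
a_1^{c+1}&\sim(c+1)a_1^ca_0-c\,a_1^{c-1}a_0^2,\label{r1}\\
2a_1^{c+2}&\sim(c+3)a_1^{c+1}a_0-(c+1)a_1^ca_0^2.\label{r2}
\end{align}
If $c\ge4$ and $c'\ge c+2$, it also gives \eqref{r1} multiplied by $a_0$.

\begin{lemma}\label{square}
Assume that $c+2<q$ and that no pair has degree $c+1$ or $c+2$. Then there is a difference $w$ in $a_1,a_2$ of degree $2c$ with $w1_0\sim u_1u_2$. We have $1_0Dw\sim0$. If $c\ge4$, then also $a_0Dw\sim0$ and $a_0^2Dw\sim0$.
\end{lemma}

\begin{proof}
Put $M_j=a_1^{c+j}a_2^{c-j}1_0$, $L_1=a_1^ca_2^{c-1}a_0$ and $L_2=a_1^{c-1}a_2^{c-1}a_0^2$. By \eqref{r1}, \eqref{r2} and Lemma \ref{normal},
\[
M_1\sim(c+1)L_1-cL_2,\qquad 2M_2\sim(c+3)M_1-(c+1)L_1 .
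\]
So $L_1$ and $L_2$ are equivalent to combinations of $M_1$ and $M_2$. Substituting this and its transpose into $u_1u_2$ gives $w$. The coefficients of $w$ sum to zero, so $w$ is a difference. Also $1_0Dw\sim D(u_1u_2)\sim0$.

Now let $c\ge4$ and $i\in\{1,2\}$. Up to transposition, the monomials of $a_0^iDw$ are $a_1^{c+j}a_2^{c-1-j}a_0^i$ with $0\le j\le2$. For $j=2$, move the exponent of $a_0$ to $a_2$ and apply \eqref{r2}. The resulting monomials are equivalent to those with $j\le1$. For $j=1$, move one unit from $a_0$ to $a_2$ and apply \eqref{r1} times $a_0^{i-1}$. Thus $a_0^iDw$ reduces to a combination of
\[
a_1^ca_2^{c-1}a_0^i,\qquad a_1^{c-1}a_2^ca_0^i,\qquad a_1^{c-1}a_2^{c-1}a_0^{i+1}.
\]
Let $\psi$ be the linear map to $\Fp[a,U_1,U_2]$ that replaces, in each monomial, $a_0^s$ by $a^s$ and $a_j^s$ by $a^s+\binom scU_ja^{s-c}$ for $j=1,2$. It kills all the relations we have used and turns $D$ into $\partial/\partial a$. So $\psi(w)=U_1U_2$ and $\psi(a_0^iDw)=0$. The three monomials above have independent images, so the combination is zero.
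\end{proof}

\begin{proposition}\label{large}
Every system with $\theta^*\ge0$ and $|\Gamma|\ge3$ has a pair of degree less than $q/2$.
\end{proposition}

\begin{proof}
Take a counterexample with $n$ least. By Lemma \ref{critical} it is critical, and all pairs have the same degree $c$ with $q/2<c\le q-2$. So $m<q/2$, and Lemma \ref{normal} holds with $c'=q-1$. Let $N_0>0$ be least with $m+N_0c\in\Gamma$. Then $2\le N_0\le|E|\le q-3$.

\smallskip
\emph{First assume $c\le q-3$.} Then $c\ge4$ and Lemma \ref{square} applies. For $N\ge1$ let $\ell_N$ be the form of degree $Nc$ on $N+1$ variables obtained by multiplying $u_1$ (for odd $N$) or $u_1u_2$ (for even $N$) with copies of $w$ in further variables. Take $N\le N_0$ largest with $\ell_N\not\sim0$.

Since $a_0$ occurs with degree at most $2$, Lemmas \ref{normal} and \ref{square} show that $\ell_N$ is a pivot. They also show that applying $h\mapsto h^t$ to any of the listed factors changes $\ell_N$ by a null polynomial. So $\ell_N\cF$ satisfies (S2) for $\Gamma-jc$ with $0\le j\le N$, where $j$ is even if $N$ is even. As $\Gamma$ is a progression with at least two terms, these sets cover $\Gamma'=\bigcup_{j=0}^N(\Gamma-jc)$. Thus $(\ell_N\cF,\Gamma',m)$ is a system, and $|E|$ has dropped by $N$.

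Suppose $N=N_0$. Write $\ell_N=u_1y$. Let $h_i$ be the multiple of $(a_1-a_0)a_1^{c-1+i}$ determined by $h_0=u_1$ and $Dh_i=ih_{i-1}$. The form $y$ does not involve $a_1$, and $y^ta_0^j\sim ya_0^j$ for $j\le1$. So the proofs of Lemmas \ref{step} and \ref{tail} apply to $\ell_N$ with the forms $h_iy$. By the first we may raise $m$ to $m+1$, so $\theta$ is unchanged. By the second, the proof of Lemma \ref{special}(b) shows that a special system stays special. We have found a smaller counterexample.

Suppose $N<N_0$. Then $m\notin\Gamma'$, so the new system is not exceptional and has $\theta^*\ge-1$. Let $a_j,a_l$ be two of its variables and let $c+i<q$. By Lemma \ref{normal}, each difference of degree $c+i$ is equivalent to a combination of $h=(a_j-a_l)a_j^{c-1}a_l^i$ and its transpose. If $N$ is even, replace the factor $u_1u_2$ of $\ell_N$ by $w1_0$. Then $a_0$ has degree at most $1$, and $(a_0-a_l)a_l^ia_0^s\sim0$ for $s\le1$. Hence $\ell_Nh\sim\ell_{N+1}a_l^i\sim0$. So $\ell_N\cF$ has no pair, contrary to Lemma \ref{nopair}.

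\smallskip
\emph{Now assume $c=q-2$.} Then $m=1$ and $N_0\le c-1$. Fix two variables $a_\alpha,a_\beta$. By Lemma \ref{end}(b), applied after the step $1_\alpha$, we have $1_\alpha1_\beta\not\sim0$. For $s\le c+1$, the monomials $a_\alpha^xa_\beta^y$ with $x+y=s$ and $x,y<c$ are equivalent, and we denote any of them by $a^s$. Putting as much of the exponent as possible on $a_\alpha$, we get from Lemma \ref{normal} and \eqref{r1} that
\begin{align}
(a_j-a)a_j^xa^s&\sim0 &&(x\le c-2,\ s\le c),\label{r3}\\
(a_j-a)a_j^ca^s&\sim c\,(a_j-a)a_j^{c-1}a^{s+1}&&(s\le c-1).\label{r4}
\end{align}
For $N\le N_0$ and $i\le2$ put $Y_{N,i}=a^i\prod_{j=1}^N(a_j-a)a_j^{c-1}$. By \eqref{r3}, $DY_{N,i}\sim iY_{N,i-1}$.

If $Y_{N_0,0}\not\sim0$, put $N=N_0$ and $i=0$. Otherwise let $N\ge1$ be least with $Y_{N,0}\sim0$ and put $i=1$. Then $Y_{N,1}\not\sim0$. Indeed, if it were null, then by \eqref{r3} and \eqref{r4} Lemma \ref{curve} would apply to $Y_{N-1,0}$ and $Y_{N-1,1}$, although $n-N-1\ge p-3$ variables remain. So in both cases $\ell=Y_{N,i}$ is a pivot on $N+2$ variables.

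Let $0\le j\le N$ and $0\le x,y\le2$ with $x+y\le3$. Let $U$ be the product of $\prod_{s\le j}(a_s-a_\alpha)a_s^{c-1}$ with the first $x$ entries of the list $a_1/c,\dots,a_j/c,a_\alpha,a_\alpha$. Define $W$ in the same way from $a_{j+1},\dots,a_N$, $a_\beta$ and $y$. In $UW$ the degrees of $a_\alpha$ and $a_\beta$ are less than $c$ and their sum is at most $N+2$. So \eqref{r3} and \eqref{r4} give
\begin{equation}\label{split}
U^tW\in\cP_{x+jc},\qquad U^tW\sim UW+\sum_{s=1}^x\binom xs t^sY_{N,x+y-s},
\end{equation}
and $UW\sim Y_{N,x+y}$ if $x+y\le2$. Taking $x+y=i$ shows that $(\ell\cF,\Gamma',1)$ is a system, where $\Gamma'$ is the union of the sets $\Gamma-x-jc$ with $x\le i$ and $j\le N$.

Call $H$ a relation if $[t^{p-1}]f(HP)=0$ for all $f\in\cF$ and all $P\in\cP_0$ in the remaining variables. Taking $j=1$ and $x=2$ in \eqref{split} shows that $2tY_{N,y+1}+t^2Y_{N,y}$ is a relation for $y\le1$. There are two cases.
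\begin{itemize}
\item If $N=N_0$, then $j=N$ and $x=1$ show that $tY_{N,y}$ is a relation for $y\le2$. So $t\ell$ and $t^2\ell$ are relations. Since $1,2\in\Gamma'$ we may raise $m$ to $3$. Also $|E|$ drops by at least $N$.
\item If $N<N_0$, then $i=1$ and $t\ell$ is a relation. Since $1\equiv-1-c\in\Gamma'$ we may raise $m$ to $2$. Also $|E|$ drops by at least $N+1$.
\end{itemize}
In both cases $\theta$ does not decrease. So we have a smaller counterexample, unless the old system is special with $\theta=-1$ and the new one is exceptional.

In that event, the steps $1_\alpha$ and $1_\beta$ lead to a special system with the same $E$, with $p-4+|E|$ variables and with excess $e=N-i\le|E|$. If $|E|=2$, then $E=\{1,-1\}$ and (S1) gives $C\equiv0\pmod q$. This means $e=1$, contrary to Lemma \ref{top}. If $|E|\ge3$, remove singles until the excess is $0$. Their degrees do not decrease, and the last one is at most $q-3$ by Lemma \ref{top}. So there are at most $|E|/2$ of them. We reach a special system of excess $0$ on at least $p-2$ variables. By Lemma \ref{top} it is exceptional, a contradiction.
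\end{proof}

\section{The Noether number}\label{sec:main}

It remains to treat pairs of small degree. We do this for two classes of systems at once.

A system is of \emph{type I} if $\theta^*\ge1$, $|\Gamma|\ge2$ and the following holds:
\begin{enumerate}
\item[(H)] If $\Gamma=\{0,2\}$ and there is a pair of degree $2$, then $\theta\ge1$ and $a_1^j\sim a_2^j$ for $j<q-2$.
\end{enumerate}
A system is of \emph{type II}, with parameter $0<c_0<q/2$, if $\theta^*\ge0$, $|\Gamma|\ge3$, the set $E$ is a possibly empty progression with difference $c_0$, and $h1_j\sim0$ for every difference $h$ of degree at most $c_0$ and every further variable $a_j$.

\begin{proposition}\label{types}
There is no system of type I or type II.
\end{proposition}

\begin{proof}
Take a system of one of these types with $n$ least.

Suppose it has type II. By Lemma \ref{end} it is pointed. Also $m\in E$, since otherwise the step $1_i$ preserves the type. So there is no torsion pair, and by Proposition \ref{large} there is a pair of degree $c$ with $c_0<c<q/2$. If $g(c)\ge3$, the step by this pair leads to type I. Otherwise Lemma \ref{growth} gives $c\equiv\pm2c_0$ or $|E|\le2$. Then the gain is at least $2$ and the step leads to type II. Both contradict minimality.

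So the system has type I, and it is critical by Lemma \ref{critical}. Let $c<q/2$ be the least degree of a pair. After the step by a pair of degree $c$ we have $\theta^*\ge0$ and $|\Gamma|\ge3$, and $E$ is a progression with difference $c$. As the result is not of type II, we obtain:
\begin{equation}\label{alive}
\text{after the step by any pair of degree $c$, there is still a pair of degree $c$.}
\end{equation}

If $c=1$, there is no pair of degree $2$, so $(a_i-a_j)^2\sim0$. But $(a_1-a_2)(a_3-a_4)$ is a combination of such squares, contrary to \eqref{alive}.

Let $c\ge3$. Since $(a_0-a_3)a_0^s\sim0$ for $s\le1$, we have $u_1(a_2-a_3)a_2^{c-1}\sim u_1u_21_3$. So $u_1u_2$ is a pivot on three variables by \eqref{alive} and Lemma \ref{normal}. If $2c=q-1$, it is a success with growth $2$ and leads to type I. Otherwise $c+2<q-c$, so Lemma \ref{square} applies. There is no torsion pair, so $1_0Dw\sim0$ implies $Dw\sim0$. Then $w$ is a pair of degree $2c\notin\{c,q-c\}$, which is impossible.

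So $c=2$. If $q=5$, the step by a pair of degree $2$ leaves $|E|=1$ or $E=\{1,4\}$. In the latter case $m=1$, and a second such step is a success and leaves $|E|=1$. Either way we reach type II with $c_0=1$. Hence $q\ge7$.

We now introduce central moments. Let $\Psi$ be the linear map with
\[
\Psi\Bigl(\prod_ia_i^{j_i}\Bigr)=\prod_i\sum_s\binom{j_i}{s}\xi_{i,s}a^{j_i-s},
\]
where $\xi_{i,0}=1$, $\xi_{i,1}=0$, and $a$ and the other $\xi_{i,s}$ are indeterminates of weights $1$ and $s$. It turns $D$ into $\partial/\partial a$. Since $a_i\sim a_j$, monomials that differ only by a permutation of the exponents $0$ and $1$ are equivalent. On these classes $\Psi$ is unitriangular with respect to the degree in $a$. So forms on the same variables with the same image are equivalent. Moreover, a polynomial of weight $r\le6$ is the image of a form on any $r$ variables that include the indices occurring in it. We identify it with such a form. Put $\mu_i=\xi_{i,2}$ and $\nu_i=\xi_{i,3}$. These are forms on two and three variables whose derivatives are null. By \eqref{alive}, $\mu_1\mu_2\not\sim0$.

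All pairs have degree $2$ or $q-2$. Therefore
\begin{equation}\label{cube}
\text{differences of degree less than $q-2$ divisible by $(a_1-a_2)^3$ are null.}
\end{equation}
Applying $\Psi$ to $(a_1-a_2)^3$ and $(a_1-a_2)^3(a_1-a_3)$ gives $\nu_1\sim\nu_2$ and $\xi_{1,4}\sim-3\mu_1\mu_2$.

The form $\Delta=(a_1-a_2)^2(a_2-a_3)^2(a_3-a_1)^2$ is null as well. For $q\ge11$ this follows from \eqref{cube}, because $3xyz=x^3+y^3+z^3$ when $x+y+z=0$. For $q=7$ it would otherwise be a pivot with gain at least $3$, leading to type I. From $\Psi(\Delta)=\sum_{i\ne j}\mu_i\xi_{j,4}-2\sum_{i<j}\nu_i\nu_j-6\mu_1\mu_2\mu_3$ we conclude that
\begin{equation}\label{cusp}
\nu_1\nu_2\sim-4\mu_1\mu_2\mu_3 .
\end{equation}
If these forms are not null, then three steps by the $\mu_i$ and two steps by the $\nu_i$ give the same family. After the three steps we may therefore enlarge the new $\Gamma$ to
\begin{equation}\label{enlarge}
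\Gamma-\{0,2,3,4,6\}.
\end{equation}

Suppose $\nu_1\sim0$. The form $y=a_1^2a_2^2+\frac12a_1^2a_2a_3-a_1a_2^2a_3-\frac12a_1^3a_2$ has $\Psi(y)=\mu_1\mu_2-\frac12a\nu_1$. So it is a pivot on three variables with growth $2$. By \eqref{cusp}, the step by $y$ leads to type II with $c_0=2$.

So $\nu_1$ is a pivot, and by minimality its gain is at most $2$. By Lemma \ref{growth} this means $g(3)=2$ and $m+3\in E$. It follows that $m=1$ and that $\Gamma$ is $\{0,2\}$ or $\{0,-2\}$, or else $q=7$ and $\Gamma=\{0,2,5\}$. We go through these cases.

\smallskip
\emph{The case $\Gamma=\{0,2\}$.} By (H), the step by $\nu_1$ gives $\theta\ge0$ and $-1\in\Gamma$. As long as some $a_1^j-a_2^j$ is not null, take the step by the one of least degree. As $j\ge q-2$ it is a success. Also $E\ne\emptyset$ by Lemma \ref{end}, so $\theta$ does not decrease. Eventually $a_1^j\sim a_2^j$ for all $j$. Then for $f\in\cF$ and a transposition $\tau$, the map $f-f\circ\tau$ vanishes on every monomial with an exponent $0$. If these maps were not all zero, they would span a family that is not pointed, contrary to Lemma \ref{end}(a). So the system is symmetric, hence special, hence of type I.

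\smallskip
\emph{The case $q=7$ and $5\in\Gamma$.} Of the steps by $\mu_1$ and $\mu_2$, the second is a success. If $\mu_1\mu_2\mu_3\sim0$, we have reached type II with $c_0=2$. Otherwise we take the third step and use \eqref{enlarge}, which is all of $\Zq$. We have removed six variables with a total gain of at least $5$, contrary to Lemma \ref{end}(a).

\smallskip
\emph{The case $q\ge11$ and $\Gamma=\{0,-2\}$.} Put $E_j=\{1,\dots,j\}\cup\{j+2,q-1\}$. If $\nu_1\nu_2\not\sim0$, then \eqref{enlarge} gives a system with $E=E_{q-9}$. If $\nu_1\nu_2\sim0$, the step by $\nu_1$ gives one with $E=E_{q-6}$. In both cases $\theta^*\ge0$ and $m=1$.

Now take steps by pairs of degree $2$ as long as possible. For $j\ge3$ such a step changes $E_j$ to $E_{j-2}$ and has gain $2$. For $j=2$ it would have gain $3$ and lead to type I. If $\nu_1\nu_2\sim0$, there are at most two such steps by \eqref{cusp}. So we end with $\theta^*\ge0$, $m=1$ and $E=E_j$ for some $j\ge1$.

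This system has no torsion pair by Lemma \ref{end}. By Proposition \ref{large} the least degree $c_1$ of a pair satisfies $3\le c_1<q/2$. If $c_1\ge4$, the differences of degree $c_1$ are spanned by those in \eqref{cube} and those with all exponents less than $c_1$. The latter are null by Lemma \ref{normal}, which is absurd. So $c_1=3$.

On three variables, a difference of degree $3$ is a combination of the $\nu_i$ and the $a\mu_i$. As there is no torsion pair, $\nu_1$ is still not null. So we were in the case $\nu_1\nu_2\not\sim0$, and $j$ is even. If $j\ge4$, a pair of degree $3$ removes $j-2$, $j$ and $j+2$ from $E$ and leads to type I. If $j=2$, it leaves $E=\{1,-1\}$ and leads to type II with $c_0=2$. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $p$ and $q$ be primes with $q\mid p-1$, and let $G$ be the non-abelian group of order $pq$. Over any field of characteristic zero we have $\beta(G)=p+q-1$.
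\end{theorem}

\begin{proof}
The lower bound is proved in \cite{CD2}, and the cases $q=2$ and $q=3$ are proved in \cite{Schmid} and \cite{Cz}. Let $q\ge5$, assume $\beta(G)\ge p+q$, and take a system as in Proposition \ref{reduction}. Case (i) is excluded by Lemma \ref{end}(a), which holds for every $k$. So $\theta\ge1$ and $\cF$ is pointed.

If $k=2$, then $[t^{p-1}]\delta_1\delta_2=1$, so $1_11_2\sim0$ by (S2). The step $1_1$ then gives a system with $\theta\ge0$ that is not pointed, contrary to Lemma \ref{end}(a).

Let $k\ge4$. In case (iii) the system has type I. The same is true in case (ii) if $|\Gamma|\ge3$ or $1\in\Gamma$. Otherwise the system is special with $\theta^*\ge2$ and $1\in E$, and it has a pair by Lemma \ref{nopair}. The step by a pair of least degree gives $\theta^*\ge1$ and $|\Gamma|\ge2$. If now $\Gamma=\{0,2\}$, then that degree was $q-2$, so there is no pair of degree $2$ and (H) holds. Thus we always obtain a system of type I, contrary to Proposition \ref{types}.
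\end{proof}

\begin{remark}
The characteristic enters in Proposition \ref{reduction}, where we reduce modulo $p$. The argument makes no claim about fields of positive characteristic prime to $pq$.
\end{remark}

\end{document}
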